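\documentclass{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\la}{\lambda}
\newcommand{\lab}{\bar{\lambda}}
\newcommand{\xb}{\bar{x}}
\newcommand{\pp}[2]{(#1|#2)}

\begin{document}

\title[The A$_2$ Hall--Littlewood identity]
{A short proof of the A$_2$ identity for Hall--Littlewood functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Warnaar's A$_2$ identity for Hall--Littlewood
functions. Working directly from the definition of these functions, we
compute the coefficients of the product side by deleting one row of a
partition at a time.
\end{abstract}

\maketitle

\section{Introduction}

With $(q;q)_n=(1-q)\cdots(1-q^n)$, the first Rogers--Ramanujan identity reads
\begin{equation*}
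\sum_{n=0}^{\infty}\frac{q^{n^2}}{(q;q)_n}
=\prod_{n=1}^{\infty}\frac{1}{(1-q^{5n-1})(1-q^{5n-4})}.
\end{equation*}
Stembridge \cite{Stembridge90} showed that it can be reached by specializing
a sum of Hall--Littlewood polynomials. Andrews, Schilling and Warnaar
\cite{ASW99} later found analogues of the Rogers--Ramanujan identities for the
Lie algebra A$_2$. To bring these too within the theory of symmetric
functions, Warnaar proved the following result \cite[Theorem 1.1]{Warnaar06}.

\begin{theorem}[Warnaar]\label{mainthm}
For $x=(x_1,x_2,\dots)$ and $y=(y_1,y_2,\dots)$,
\begin{multline}\label{Pid}
\sum_{\la,\mu} q^{n(\la)+n(\mu)-\pp{\la'}{\mu'}} P_{\la}(x;q)P_{\mu}(y;q) \\
=\prod_{i\geq 1}\frac{1}{(1-x_i)(1-y_i)}
\prod_{i,j\geq 1}\frac{1-x_iy_j}{1-q^{-1}x_iy_j}.
\end{multline}
\end{theorem}

Here the sum runs over all pairs of partitions, $P_{\la}$ is the
Hall--Littlewood function, a prime denotes conjugation,
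$n(\la)=\sum_i(i-1)\la_i$ and $\pp{\alpha}{\beta}=\sum_i\alpha_i\beta_i$.
Both sides are formal power series in $x$ and $y$, and $q$ is an
indeterminate.

Several routes to \eqref{Pid} are known. The original one uses the skew Cauchy
identity and the branching rule to pass to an identity for sums over
horizontal strips, which is then settled by two further inductions.
Lascoux \cite{Lascoux07} deduced \eqref{Pid} from an expansion whose
coefficients are products of $q$-binomial coefficients (see also
\cite[Section 3.2]{DJ14}). He works with straightening relations, and
interprets the power of $q$ in the summand through a scalar product related to
a constant term. Of the earlier proofs his is the closest to ours.
The identity is also a limiting case of a Cauchy-type identity for Macdonald
polynomials \cite[Theorem 1.2]{Warnaar10}, proved by means of the evaluation
symmetry. Finally, for $q=1/p$ with $p$ prime, $q^{-\pp{\la'}{\mu'}}$ counts
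the homomorphisms between abelian $p$-groups of types $\la$ and $\mu$, and
\eqref{Pid} follows by sorting these according to their image. A count of this
kind is carried out by Nguyen and Van Peski \cite[Section 6]{NVP24}. It is
brief, but it rests on the identification of the Hall algebra with the ring of
symmetric functions, on the order of the automorphism groups, and on the Cauchy
identity.

In this paper we prove Theorem~\ref{mainthm} from the definition of $P_{\la}$.
Let $c(\la,\mu)$ be the coefficient of $P_{\la}(x;q)P_{\mu}(y;q)$ on the right
of \eqref{Pid}, and let $\lab=(\la_2,\la_3,\dots)$. We will see that setting
$x_1=1$ in a product gives
\begin{equation}\label{rec}
c(\la,\mu)=q^{\abs{\lab}-\abs{\mu}}\,c(\lab,\mu)
\qquad\text{if $\la_1\geq\mu_1$}.
\end{equation}
Since $c(\la,\mu)=c(\mu,\la)$, the longest row of the pair $(\la,\mu)$ can
always be deleted, and so \eqref{rec} determines every coefficient.
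No skew functions, Pieri coefficients, Cauchy identity, specialization formula,
$q$-series summation or Hall algebra are needed. All we quote is that the
$P_{\la}$ form a basis and are stable under adding a variable.

\medskip

Section~\ref{secHL} recalls the definition of $P_{\la}$ and draws two
elementary conclusions from it. The theorem is proved in Section~\ref{secP},
and Section~\ref{secF} raises two questions about the method.

\section{Hall--Littlewood functions}\label{secHL}

Let $x=(x_1,\dots,x_n)$. In this section a partition is a sequence of integers
$\la_1\geq\dots\geq\la_n\geq 0$, its weight is $\abs{\la}=\sum_i\la_i$, and
$\la_1=0$ if $n=0$. We write $x^{\alpha}=x_1^{\alpha_1}\cdots x_n^{\alpha_n}$,
and $[x^{\alpha}]f$ for the coefficient of $x^{\alpha}$ in $f$.

The Hall--Littlewood polynomial is \cite[III, (2.2)]{Macdonald95}
\begin{equation}\label{Pdef}
P_{\la}(x;q)=\sum_{\alpha}x^{\alpha}
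\prod_{\alpha_i>\alpha_j}\frac{x_i-qx_j}{x_i-x_j},
\end{equation}
where $\alpha$ runs over the distinct rearrangements of
$(\la_1,\dots,\la_n)$. It is homogeneous of degree $\abs{\la}$, and the
$P_{\la}$ form a basis of the symmetric polynomials in $x$ over
$\mathbb{Q}(q)$. The function $P_{\la}$ in infinitely many variables reduces to
\eqref{Pdef} when $x_{n+1}=x_{n+2}=\dots=0$, or to zero if $\la$ has more than
$n$ non-zero parts \cite[III.2]{Macdonald95}.

Put
\begin{equation*}
\Delta(x)=\prod_{1\leq i<j\leq n}\frac{1-x_j/x_i}{1-qx_j/x_i},
\end{equation*}
expanded as a power series in the ratios $x_j/x_i$ with $i<j$. This series is
homogeneous of degree zero. It may be multiplied by any power series in $x$,
since both are power series in $x_1,x_2/x_1,\dots,x_n/x_{n-1}$.

When \eqref{Pdef} is multiplied by $\Delta(x)$, the factors with $i<j$ and
$\alpha_i>\alpha_j$ cancel, leaving
\begin{equation}\label{DP}
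\Delta(x)P_{\la}(x;q)=\sum_{\alpha}x^{\alpha}
\prod_{\substack{i<j\\ \alpha_i=\alpha_j}}\frac{1-x_j/x_i}{1-qx_j/x_i}
\prod_{\substack{i<j\\ \alpha_i<\alpha_j}}\frac{q-x_j/x_i}{1-qx_j/x_i}.
\end{equation}
What matters is that the term indexed by $\alpha$ only involves ratios
$x_j/x_i$ with $i<j$ and $\alpha_i\leq\alpha_j$.

Both lemmas below are classical. The first is a dual form of Littlewood's
raising operator formula, and the second is a weak consequence of the Pieri
rule; see \cite[III.2 and III.5]{Macdonald95}. We read both off from
\eqref{DP}.

\begin{lemma}\label{lemcoef}
For a symmetric power series $f(x)$ and a partition $\mu$, the coefficient of
$P_{\mu}(x;q)$ in $f(x)$ is $[x^{\mu}]\Delta(x)f(x)$.
\end{lemma}

\begin{proof}
By linearity and homogeneity we may take $f=P_{\la}$.
Let $e_1,\dots,e_n$ be the unit vectors. A monomial in the term of \eqref{DP}
indexed by $\alpha$ has the form $x^{\alpha+\gamma}$, where $\gamma$ is a sum
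of vectors $e_j-e_i$ with $i<j$ and $\alpha_i\leq\alpha_j$. Hence
$\pp{\alpha}{\gamma}\geq 0\geq\pp{\mu}{\gamma}$. If $\alpha+\gamma=\mu$ then
\begin{equation*}
\pp{\gamma}{\gamma}=\pp{\mu}{\gamma}-\pp{\alpha}{\gamma}\leq 0,
\end{equation*}
so that $\gamma=0$ and $\alpha=\mu=\la$. For $\alpha=\la$ the second product in
\eqref{DP} is empty and the first has constant term $1$. Thus
$[x^{\mu}]\Delta(x)P_{\la}(x;q)=\delta_{\la\mu}$.
\end{proof}

\begin{lemma}\label{lemdeg}
For a power series $f(x)$ not depending on $z$ and a partition $\mu$,
\begin{equation*}
[x^{\mu}]\,\Delta(x)f(x)\prod_{i=1}^n\frac{1-qzx_i}{1-zx_i}
\end{equation*}
is a polynomial in $z$ of degree at most $\mu_1$.
\end{lemma}

\begin{proof}
Partial fractions in $z$ give
\begin{equation*}
\prod_{i=1}^n\frac{1-qzx_i}{1-zx_i}
=q^n+\sum_{i=1}^n\frac{1-q}{1-zx_i}\prod_{j\neq i}\frac{x_i-qx_j}{x_i-x_j},
\end{equation*}
so by \eqref{Pdef} the coefficient of $z^r$ in this product is
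$(1-q)P_{(r)}(x;q)$ for $r\geq 1$. Take $\la=(r)$ in \eqref{DP}. The term with
$\alpha=re_i$ involves no ratio with denominator $x_i$, so each of its
monomials contains $x_i$ to a power at least $r$. This remains true after
multiplication by $f(x)$. Hence $x^{\mu}$ does not occur when $r>\mu_1$.
\end{proof}

\section{Proof of Theorem~\ref{mainthm}}\label{secP}

It suffices to take $x=(x_1,\dots,x_n)$ and $y=(y_1,\dots,y_m)$ with
$n,m\geq 0$. Let $F(x,y)$ be the right-hand side of \eqref{Pid}. By
Lemma~\ref{lemcoef}, applied in $x$ and in $y$, the coefficient of
$P_{\la}(x;q)P_{\mu}(y;q)$ in $F(x,y)$ is
\begin{equation*}
c(\la,\mu)=[x^{\la}y^{\mu}]\,\Delta(x)\Delta(y)F(x,y).
\end{equation*}
We show by induction on $n+m$ that
\begin{equation}\label{claim}
c(\la,\mu)=q^{n(\la)+n(\mu)-\pp{\la'}{\mu'}}.
\end{equation}
For $n=m=0$ both sides are $1$. Otherwise, since $F(x,y)=F(y,x)$, we may assume
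that $n\geq 1$ and $\la_1\geq\mu_1$.

Write $z=x_1$, $\xb=(x_2,\dots,x_n)$ and $\lab=(\la_2,\dots,\la_n)$.
Collecting the factors that contain $z$, we have
$\Delta(x)\Delta(y)F(x,y)=G(z)/(1-z)$, where
\begin{equation*}
G(z)=\Delta(\xb)\Delta(y)F(\xb,y)
\prod_{i=2}^n\frac{1-x_i/z}{1-qx_i/z}
\prod_{j=1}^m\frac{1-zy_j}{1-zy_j/q}.
\end{equation*}
Each $z^{-1}$ in $G(z)$ is accompanied by an $x_i$ and each $z$ by a $y_j$.
The coefficient of any monomial in $\xb$ and $y$ is therefore a Laurent
polynomial in $z$, and we are free to set $z=1$. Doing so turns the factors
$1/(1-x_i)$ and $1/(1-y_j)$ of $F(\xb,y)$ into $1/(1-qx_i)$ and $1/(1-y_j/q)$.
The remaining factors of $F(\xb,y)$ depend only on the products $x_iy_j$, so
\begin{equation}\label{G1}
G(1)=\Delta(\xb)\Delta(y)F(q\xb,y/q).
\end{equation}

Now let $H(z)=[\xb^{\lab}y^{\mu}]G(z)$. The product over $i$ contains no
positive powers of $z$. By Lemma~\ref{lemdeg}, in the variables $y$ and with
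$z/q$ in place of $z$, the Laurent polynomial $H(z)$ thus has degree at most
$\mu_1\leq\la_1$. Consequently
\begin{equation*}
c(\la,\mu)=[z^{\la_1}]\,(1+z+z^2+\cdots)H(z)=H(1)
=q^{\abs{\lab}-\abs{\mu}}\,c(\lab,\mu),
\end{equation*}
where the last step uses \eqref{G1} and the fact that $\Delta$ has degree zero.
This is \eqref{rec}.

The right-hand side of \eqref{claim} obeys the same recursion, because
\begin{equation*}
n(\la)=n(\lab)+\abs{\lab}\quad\text{and}\quad
\pp{\la'}{\mu'}=\pp{\lab'}{\mu'}+\sum_{i=1}^{\la_1}\mu'_i
=\pp{\lab'}{\mu'}+\abs{\mu},
\end{equation*}
again by $\la_1\geq\mu_1$. This completes the induction. \qed

\medskip

The device of splitting off the first variable of $\Delta$ is a familiar one:
it underlies Jing's vertex operator for the Hall--Littlewood functions
\cite{Jing91}. It succeeds here because the pole at $z=1$ alone accounts for
the coefficient, and its residue is the same product with rescaled variables.

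\section{Some open problems}\label{secF}

\subsection{Macdonald polynomials}
In the extension of \eqref{Pid} given in \cite[Theorem 1.2]{Warnaar10}, the
factor $1/(1-x_1)$ becomes a ratio of infinite products, so a single evaluation
no longer suffices. Can that identity also be proved by deleting rows?

\subsection{Bounded sums}
Warnaar \cite{Warnaar06} asks for a version of \eqref{Pid} in which $\la_1$ and
$\mu_1$ are bounded. Our argument starts from the product side and gives no
closed form for such sums. As it isolates the largest parts, however, it would
be interesting to know whether it can be adapted to them.

\end{document}
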